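# The elliptic Thom section and Witten rigidity by descent from the flag bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosu proved that every spin $S^1$-vector bundle has a Thom section in Grojnowski's equivariant elliptic cohomology. He deduced the rigidity of the elliptic genus, for manifolds and for families. We give a short proof of these results. For a sum of line bundles whose product has a square root, the section can be written down directly. Every spin bundle takes this form on its flag bundle, and the Euler class transfer brings the section back down. The proof uses no index theory, modular transformations, centralizers, or case analysis of rotation numbers.

## 1. The theorems

Let $T=S^1$. Cohomology has complex coefficients, $H_T^*(\mathrm{pt})=\mathbb C[u]$, and $\hat H(Z)=\prod_i H^i_T(Z)$. We write $e$ for the equivariant Euler class and $\mathbb C\{u\}$ for the ring of convergent power series.

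Fix an elliptic curve $\mathcal E=\mathbb C/\Lambda$ and let $s$ be the Jacobi sine. We use only that $s$ is odd and meromorphic, that $s'(0)=1$, that its zero set is $\Lambda$, and that
$$s(z+\lambda)=\epsilon(\lambda)\,s(z)\qquad(\lambda\in\Lambda)\tag{1}$$
for a homomorphism $\epsilon:\Lambda\to\{\pm1\}$. (In the divisor displayed in [R, §4.1], the points $\omega_1/2$ and $\omega_2$ should be interchanged, as Proposition 4.1 there shows.) Let $A(V)=\prod_j x_j/s(x_j)$ be the associated stable multiplicative class of real $T$-vector bundles.

For $\alpha\in\mathbb C$, put $T_\alpha=\mathbb Z/n\subset T$ if $\alpha$ has finite order $n$ in $\mathcal E$, and $T_\alpha=T$ otherwise. Thus
$$t\mapsto t^m\ \text{ is trivial on }T_\alpha\iff m\alpha\in\Lambda.\tag{2}$$
A superscript $\alpha$ denotes the fixed points of $T_\alpha$. So $X^0=X$, and a $T$-vector bundle $V\to X$ gives a bundle $V^\alpha\to X^\alpha$.

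### Rosu's sheaf

Let $X$ be a finite $T$-CW complex. Let $V\to X$ be a spin $T$-vector bundle, meaning that $T$ acts on its principal spin bundle.

The definition of the sheaf requires an orientation of $V^H\to X^H$ for each closed subgroup $H\subset T$. Such orientations exist, and the classical argument is recalled in the Appendix. We choose them arbitrarily. Give
$$N_\alpha=(V^\alpha|_{X^T})/V^T$$
the quotient orientation. An orientation of a zero bundle is a locally constant sign.

Choose an invariant complex structure on $N_\alpha$, with weights $m_j\neq0$ and corresponding ordinary Chern roots $w_j$. Set
$$e_\alpha(z)=\pm\prod_j s(w_j+m_jz),\tag{3}$$
where the sign compares the given orientation with the complex one. Expanding in the nilpotent $w_j$ makes $e_\alpha$ and $1/e_\alpha$ meromorphic functions with values in $H^*(X^T)$. The Taylor series $e_\alpha(u)$ is the elliptic Euler class $e(N_\alpha)/A(N_\alpha)$. Hence $e_\alpha$ is independent of the complex structure and commutes with pullback.

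Let $\Sigma\subset\mathcal E$ be the finite set consisting of $0$ and the points $\alpha$ for which the total spaces $V^\alpha$ and $V^T$ differ. The sheaf $E_T^*(X)^{[V]}$ of [R, §3.3 and Definition 5.1], a twist of Grojnowski's sheaf [G], is defined as follows.

- On $\mathcal E\setminus\Sigma$ it is $H^*(X^T)\otimes\mathcal O$.
- On a small disc about $\alpha\in\Sigma$ it is $H_T^*(X^\alpha)\otimes_{\mathbb C[u]}\mathcal O$, where $u=z-\alpha$.
- On the punctured disc the two are identified by $c\mapsto c|_{X^T}/e_\alpha(u)$.

A global section is therefore a holomorphic function $\mu:\mathcal E\setminus\Sigma\to H^*(X^T)$, together with germs $\mu_\alpha\in H_T^*(X^\alpha)\otimes_{\mathbb C[u]}\mathbb C\{u\}$ for $\alpha\in\Sigma$, such that
$$\mu_\alpha|_{X^T}=e_\alpha(u)\,\mu(\alpha+u).\tag{4}$$

**Theorem 1** (Thom section; [R, Theorem C]). *For every spin $T$-vector bundle $V$ over a finite $T$-CW complex $X$, the element $1$ of the stalk of $E_T^*(X)^{[V]}$ at $0$ extends to a global section.*

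Rosu states this on a double cover of $\mathcal E$. We obtain the section on $\mathcal E$ itself, and his statement follows by pullback.

**Theorem 2** (Rigidity; [R, Corollary 5.5 and Theorem D]). *Let $X\to B$ be a smooth $T$-equivariant fibre bundle of compact manifolds, with closed fibres and spin vertical tangent bundle $V$. Then the elliptic genus*
$$\Phi=\int_{X/B}A(V)\in\hat H(B)$$
*is constant after inverting $u$. That is, its restriction to $\hat H(B^T)=H^*(B^T)[[u]]$ is independent of $u$. In particular, the equivariant elliptic genus of a closed spin manifold with a circle action is constant.*

## 2. Earlier proofs, and what is new

Rigidity was conjectured by Ochanine and by Witten [W], and proved by Taubes [T] and Bott–Taubes [BT]. Hirzebruch [H] and Krichever [K] treated almost complex manifolds. The strategy goes back to Atiyah–Hirzebruch [AH]: the fixed point formula gives a meromorphic function, and one shows that it has no poles. The difficulty lies at the torsion points. The rotation numbers of a real bundle are defined only up to sign, and these signs must be matched between different fixed components.

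Three kinds of argument have been used to overcome this.

1. **Matching the signs directly.** Bott–Taubes, Rosu [R] and Ando–Basterra [ABa] decompose $V$ under $\mathbb Z/n$ and treat the residues $0$, $0<k<n/2$ and $n/2$ separately. They track several orientations, and rely on a parity lemma that is proved in [BT, R] with equivariant $2$-spheres.

2. **Invariant theory of the spin group.** Ando [A], working with the sigma orientation, removes the case distinctions by using the connectedness of centralizers and the affine Weyl group. Vergne [V] simplifies Rosu's argument for manifolds. She reduces it, by Chern–Weil theory, to identities between invariant functions on $\mathfrak{so}(N)$, where compatibility of orientations and square roots must be checked.

3. **Modularity.** Liu [L] varies the curve and uses $SL_2(\mathbb Z)$ to move a possible pole to the real axis. There it is excluded by theta product expansions and the equivariant index theorem for twisted Dirac operators. See [DJ] for details and [LM] for families. This is usually regarded as the simplest proof of rigidity (see [Wa]). It does not give Theorem 1.

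There is also a proof of rigidity by equivariant bordism, due to Wiemeler [Wi].

**The new step is to pass to the flag bundle before taking fixed points.** On the flag bundle $V$ is globally a sum of complex line bundles, so rotation numbers have no sign ambiguity. The whole sign analysis then reduces to $\epsilon(\lambda)^2=1$ (Lemma 3). A short transfer argument shows that nothing is lost in passing to the flag bundle (Lemma 4).

Theorem 1 follows from these two lemmas. Theorem 2 needs only Lemma 3, the localization formula and Liouville's theorem, on one fixed curve. It does not even need the orientability of the $\mathbb Z/n$-fixed sets.

The ingredients are classical. The congruence of weights in Lemma 3 is the one used for almost complex manifolds in [BT, H, K], and the transfer is that of Borel–Hirzebruch [BH] and Becker–Gottlieb [BG]. I have not found this reduction of the spin case in the literature. The papers [BT, L, ABa, A] also prove theorems under hypotheses on $p_1$, which are not considered here.

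## 3. Standard facts

We use three general facts.

**(a) Localization theorem** [AB]. If $Z$ has the equivariant homotopy type of a finite $T$-CW complex, then the kernel and cokernel of $H_T^*(Z)\to H_T^*(Z^T)$ are killed by a fixed power of $u$.

**(b) Integration over the fibre** [BH]. An equivariant bundle $Z\to B$ with closed, smooth, compatibly oriented fibres has an $\hat H(B)$-linear map $\int_{Z/B}:\hat H(Z)\to\hat H(B)$. It is compatible with base change and composition. It sends the Euler class of the vertical tangent bundle to the Euler characteristic of the fibre. Components of $Z$ are treated separately.

**(c) Localization formula** [AB, BV]. Suppose in addition that $Z\to B$ is a smooth bundle of compact manifolds and that $T$ acts trivially on $B$. Then each fixed set $Z^H\to B$ is again a fibre bundle, by invariant parallel transport. If the fibres of $Z^T$ and its normal bundle $\nu$ are oriented compatibly with the fibres of $Z$, then
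$$\int_{Z/B}c=\int_{Z^T/B}\frac{c|_{Z^T}}{e(\nu)}\qquad\text{in }H^*(B)((u)).$$
As in the case where $B$ is a point, this follows from (a) and the identity $i^*i_*c=e(\nu)c$ for the inclusion $i:Z^T\to Z$.

## 4. The flag bundle and two lemmas

Let $V\to X$ be a spin $T$-vector bundle. Adding trivial summands changes neither $N_\alpha$ nor $A(V)$, so assume that $V$ has rank $2r\ge2$.

Let $Q\to X$ be its principal bundle, with group $G=\mathrm{Spin}(2r)$. The standard maximal torus of $G$ is
$$S=\{(z_1,\dots,z_r,\kappa)\in U(1)^{r+1}: z_1\cdots z_r=\kappa^2\}.$$
The *flag bundle* is $p:Y=Q/S\to X$. Its points are the ordered orthogonal splittings of a fibre of $V$ into oriented planes, compatible with the orientation of $V$. The characters $z_j$ and $\kappa$ give $T$-equivariant complex line bundles $L_j$ and $K$ on $Y$ with
$$p^*V\cong L_1\oplus\dots\oplus L_r,\qquad L_1\otimes\dots\otimes L_r\cong K^{\otimes2}.\tag{5}$$
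The vertical tangent bundle $R=Q\times_S(\mathfrak g/\mathfrak s)$ is also a complex $T$-bundle, by a choice of positive roots.

Let $x_j\in H^2_T(Y)$ be the equivariant first Chern class of $L_j$. On $Y^T$ we have $x_j=w_j+m_ju$, where $w_j$ is the ordinary Chern class and the weight $m_j$ is a locally constant integer, possibly zero. If $k$ is the weight of $K$, then (5) gives
$$m_1+\dots+m_r=2k.\tag{6}$$

### Extension on the flag bundle

Fix $\alpha\in\mathbb C$. For $m\in\mathbb Z$ put
$$\psi_m(x)=\begin{cases}1/s(x+m\alpha)&\text{if }m\alpha\notin\Lambda,\\ s(x)/s(x+m\alpha)&\text{if }m\alpha\in\Lambda.\end{cases}$$
Each $\psi_m$ is holomorphic at $0$, and $\psi_0=1$. By (1),
$$\psi_m=\epsilon\big((m-m')\alpha\big)\,\psi_{m'}\qquad\text{whenever }(m-m')\alpha\in\Lambda.\tag{7}$$

**Lemma 3.** *The class $\prod_j\psi_{m_j}(x_j)\in\hat H(Y^T)$ is the restriction of a class $c_\alpha\in\hat H(Y^\alpha)$. One may take $c_0=1$.*

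*Proof.* Let $P$ be a component of $Y^\alpha$. Take two $T$-fixed points of $P$, with weights $(m_j,k)$ and $(m_j',k')$. The group $T_\alpha$ acts on each line bundle over $P$ by a single character. So by (2), all $(m_j-m_j')\alpha$ and $(k-k')\alpha$ lie in $\Lambda$. By (7) and (6), the power series $\prod_j\psi_{m_j}(t_j)$ and $\prod_j\psi_{m'_j}(t_j)$ differ by the factor
$$\epsilon\Big(\sum_j(m_j-m'_j)\alpha\Big)=\epsilon\big((k-k')\alpha\big)^2=1.$$
Thus all fixed points of $P$ give the same power series. Define $c_\alpha|_P$ by substituting $t_j=x_j|_P$ in it. If $P$ has no fixed point, put $c_\alpha|_P=1$. For $\alpha=0$ every $\psi_m$ equals $1$, so $c_0=1$. ∎

### Descent

Over $X^\alpha$, the bundle $V$ is locally a product as a Euclidean $T_\alpha$-bundle. Hence $Y^\alpha\to X^\alpha$ is a fibre bundle with closed smooth fibres. Its vertical tangent bundle $R^\alpha$ is complex, and so oriented.

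Each fibre is the fixed set in $G/S$ of a cyclic or circle subgroup of $G$, which we may conjugate into $S$. The torus $S$ then acts on that fibre, and its fixed set is the Weyl group $N_G(S)/S$. So every fibre has Euler characteristic $d=|N_G(S)/S|>0$. By (b), the *transfer*
$$\tau:\hat H(Y^\alpha)\to\hat H(X^\alpha),\qquad \tau(c)=\frac1d\int_{Y^\alpha/X^\alpha}c\;e(R^\alpha),$$
commutes with base change and satisfies
$$\tau p^*=\mathrm{id}.\tag{8}$$

Over a cell $T/H\times D^i$ of $X^\alpha$, the space $Y^\alpha$ pulls back to the product of $D^i$ with a closed smooth $T$-manifold. So (a) applies to the part of $Y^\alpha$ over any subcomplex.

**Lemma 4.** *Let $a\in\hat H(X^T)$ and $c\in\hat H(Y^\alpha)$. If $c|_{Y^T}=p^*a$, then $\tau(c)|_{X^T}=a$.*

*Proof.* Let $Z$ be the part of $Y^\alpha$ over $X^T$, so that $Z^T=Y^T$. The class $c|_Z-p^*a\in\hat H(Z)$ vanishes on $Z^T$, so by (a) it is killed by a power of $u$. Apply the transfer of $Z\to X^T$. By base change and (8), the class $\tau(c)|_{X^T}-a$ is killed by a power of $u$. But $\hat H(X^T)=H^*(X^T)[[u]]$ has no $u$-torsion. ∎

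## 5. Proof of Theorem 1

Put $\mu=1/e_0$ and $\mu_0=1$, so that (4) holds at $0$.

The sum of the weights in (3) is even. This follows from (6), since $Y^T\to X^T$ is onto and the parity does not depend on the signs of the weights. So $\mu$ is $\Lambda$-periodic by (1). It can have a pole at $z$ only if $m_jz\in\Lambda$ for some nonzero weight $m_j$, and then $V^z\ne V^T$. Thus $\mu$ is holomorphic on $\mathcal E\setminus\Sigma$.

Now let $\alpha$ represent a nonzero point of $\Sigma$. By (4), we must extend the class
$$a=\frac{e_\alpha(u)}{e_0(\alpha+u)}$$
from $X^T$ to $X^\alpha$. By (2), $N_\alpha$ is the part of $N_0$ whose weights satisfy $m_j\alpha\in\Lambda$. So (3) gives $a=\pm\prod_j\psi_{m_j}(w_j+m_ju)$, and in particular $a\in H^*(X^T)\otimes\mathbb C\{u\}$.

**Extension.** Compute $p^*a$ from (3), using the complex structure (5). For each closed $H\subset T$, let $\sigma_H:Y^H\to\{\pm1\}$ be the locally constant function comparing the chosen orientation of $p^*V^H$ with its complex orientation. The sign in $p^*e_\alpha$ is $\sigma_{T_\alpha}\sigma_T$, and the sign in $p^*e_0$ is $\sigma_{T_0}\sigma_T$. Their ratio is the restriction of $\sigma=\sigma_{T_\alpha}\sigma_{T_0}$, which is defined on all of $Y^\alpha$. Hence, by Lemma 3,
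$$p^*a=\sigma\prod_j\psi_{m_j}(x_j)=(\sigma c_\alpha)|_{Y^T}.$$
By Lemma 4, the class $b=\tau(\sigma c_\alpha)\in\hat H(X^\alpha)$ restricts to $a$.

**Convergence.** It remains to replace $b$ by a convergent class. Let $(h_i)$ be a basis of $H^*(X^T)$. By (a), there is an $\ell$ such that each $u^\ell h_i$ is the restriction of some $\tilde h_i\in H_T^*(X^\alpha)$.

Let $b'\in H_T^*(X^\alpha)$ be the sum of the components of $b$ of degree at most $2\ell+\dim X^T$. Then $a-b'|_{X^T}$ is convergent and divisible by $u^\ell$. So it equals $\sum_i u^\ell h_i\,g_i(u)$ for some $g_i\in\mathbb C\{u\}$. The germ
$$\mu_\alpha=b'\otimes1+\sum_i\tilde h_i\otimes g_i$$
restricts to $a$, which is (4). ∎

## 6. Proof of Theorem 2

We argue directly from Lemma 3, so that no elliptic pushforward has to be constructed.

Precomposing the action with $t\mapsto t^2$ makes it lift to the spin structure, and only replaces $u$ by $2u$. By base change to $B^T$, we may also assume that $T$ acts trivially on $B$.

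Let $Y$ be the flag bundle of $V$, stabilized as in §4. The vertical tangent bundle of $Y^\alpha\to B$ is stably $p^*V^\alpha\oplus R^\alpha$. This is complex by (5), and we use the complex orientations throughout. For $\alpha\in\mathbb C$ put
$$I_\alpha(u)=\int_{Y^\alpha/B}c_\alpha\,A(p^*V^\alpha)\,e(R^\alpha)\ \in H^*(B)[[u]].$$
By (8), $I_0=d\,\Phi$. Also define
$$f(z)=\int_{Y^T/B}e(R^T)\prod_{m_j=0}\frac{w_j}{s(w_j)}\prod_{m_j\neq0}\frac1{s(w_j+m_jz)}.$$
This is a meromorphic function with values in the finite-dimensional space $H^*(B)$. It is $\Lambda$-periodic by (1) and (6).

Apply (c) to $I_\alpha$. The normal bundle of $Y^T$ in $Y^\alpha$ has Euler class
$$e(R^\alpha/R^T)\prod_{m_j\ne0,\ m_j\alpha\in\Lambda}x_j.$$
Dividing $e(R^\alpha)$ by the first factor leaves $e(R^T)$. The line bundle $L_j$ contributes
$$\begin{cases}
\dfrac{w_j}{s(w_j)}&\text{if }m_j=0,\\[3mm]
\dfrac{s(x_j)}{s(x_j+m_j\alpha)}\cdot\dfrac{x_j}{s(x_j)}\cdot\dfrac1{x_j}=\dfrac1{s(x_j+m_j\alpha)}&\text{if }m_j\neq0,\ m_j\alpha\in\Lambda,\\[3mm]
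\dfrac1{s(x_j+m_j\alpha)}&\text{if }m_j\alpha\notin\Lambda.
\end{cases}$$
Since $x_j+m_j\alpha=w_j+m_j(\alpha+u)$, we obtain an equality of Laurent series
$$f(\alpha+u)=I_\alpha(u).$$
The right side has no negative powers of $u$, so $f$ has no pole at $\alpha$. As $\alpha$ was arbitrary, $f$ is constant by Liouville's theorem. Hence $\Phi=f/d$ is constant. ∎

## Appendix. The fixed subbundles are orientable

This fact is needed only to define the sheaf in Theorem 1. No property of the resulting orientations was used above. The argument is standard; see [BGV, Chapter 6] or [V, §3], and compare [BT, Lemma 10.1].

Since $V$ is oriented, it suffices to orient $W=(V^H)^\perp$ over $X^H$. For $H=T$, the bundle $W$ has a complex structure.

For finite $H$, a generator acts on the spin bundle over $x\in X^H$ as an element $g_x\in\mathrm{Spin}(V_x)\subset\mathrm{Cl}(V_x)\cong\bigwedge V_x$, which depends continuously on $x$. In a suitable orthonormal basis $v_1,\dots,v_{2q}$ of $W_x$,
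$$g_x=\pm\prod_{j=1}^q(\cos\theta_j+\sin\theta_j\,v_{2j-1}v_{2j}),\qquad\sin\theta_j\ne0.$$
So the component of $g_x$ of degree $2q$ is a nowhere vanishing section of $\det W$. ∎
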